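\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\Bo}{\mathbf B^0}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ini}{in}

\begin{document}

\title{The sharp height bound for K-semistable del Pezzo surfaces}
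\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Andreasson and Berman on the height of K-semistable arithmetic Fano varieties in relative dimension two: the height is maximal for the projective plane over the integers with its Fubini--Study metric. The generic fiber may be singular, and no condition is imposed on the reductions. We also prove the conjecture for every integral model of a toric Fano variety, in any dimension. The proofs compare two bounds on a Bergman kernel at an algebraic point of almost minimal height. They use Berndtsson's convexity theorem at the archimedean places and Bhatt's vanishing theorem at the finite ones.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a number field. Let $\cX$ be a reduced projective flat $\cO_F$-scheme of relative dimension $n$ which satisfies Serre's condition $S_2$, and whose generic fiber $X$ is normal and geometrically irreducible. Then $\cX$ is an \emph{arithmetic Fano variety} if its relative anticanonical divisor defines a relatively ample $\Q$-line bundle $\cL$. We write
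\[
L:=-K_X,\qquad V:=L^n,\qquad \vol(X):=V/n!.
\]
A \emph{metric} $\phi$ on $L$ will mean a continuous plurisubharmonic (psh) metric $\phi_v$ for each archimedean place $v$. If $e^{-\phi_v}$ is the squared norm of $\partial_{z_1}\wedge\dots\wedge\partial_{z_n}$ and $|dz|^2$ is Lebesgue measure, then $e^{-\phi_v}|dz|^2$ defines a measure $\mu_{\phi_v}$ on the complex points of $X$. The metric is \emph{volume-normalized} if these are probability measures. The \emph{height} is the arithmetic intersection number $(\cL,\phi)^{n+1}$, and the normalized height is
\[
\hat h(\cX,\phi):=\frac{(\cL,\phi)^{n+1}}{(n+1)\,V\,[F:\Q]}.
\]

By theorems of Fujita and Liu \cite{Fu,Liu}, projective space has the largest degree $V$ among K-semistable Fano varieties. Andreasson and Berman showed that the height is bounded above on the volume-normalized metrics precisely when $X$ is K-semistable, and they proposed the following arithmetic counterpart.

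\begin{conj}[{\cite[Conjecture 1.1]{AB1}}]\label{conj}
If $X$ is K-semistable and $\phi$ is volume-normalized, then
\[
\frac{(\cL,\phi)^{n+1}}{[F:\Q]}\le \frac12(n+1)^{n+1}\Big((n+1)\sum_{k=1}^n\frac1k-n+\log\frac{\pi^n}{n!}\Big).
\]
If $F=\Q$ and $\cX$ is normal, equality holds if and only if $\cX=\PP^n_\Z$ and $\phi$ is K\"ahler--Einstein.
\end{conj}

\subsection{Main results}

Our main result settles the conjecture for del Pezzo surfaces. Set
\[
\kappa:=\frac52+\log\frac{\pi^2}{2}=4.09631\ldots
\]

\begin{thm}\label{thm:main}
Conjecture \ref{conj} holds when $n=2$. That is, if $X$ is a K-semistable del Pezzo surface, possibly singular, and $\phi$ is volume-normalized, then
\[
\frac{(\cL,\phi)^3}{[F:\Q]}\le\frac{27}{2}\kappa .
\]
When $F=\Q$ and $\cX$ is normal, equality holds only for $\PP^2_\Z$ with a K\"ahler--Einstein metric.
\end{thm}

These surfaces do not form a bounded family, since their degrees can be arbitrarily small. The surfaces of small degree are handled by the following estimate, which is logarithmic in the Cartier index of the generic fiber.

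\begin{thm}\label{thm:index}
In the setting of Theorem \ref{thm:main}, let $r$ be a positive integer such that $rK_X$ is Cartier and $r+1\ge 3/\sqrt V$. Then
\[
2\hat h(\cX,\phi)\le \log 3+2\log\big(2\pi^2(3r+1)\big).
\]
\end{thm}

The local estimates behind these theorems hold in any dimension. They also confirm the expectation, expressed in \cite[Section 1.1]{AB1}, that the canonical model of a toric variety is the model of largest height.

\begin{thm}\label{thm:toric}
Let $n$ be arbitrary and assume that $X_{\overline\Q}$ is toric and K-semistable. After extending $F$, identify $X$ with the generic fiber of the canonical toric model $\cX_c$. Then $\hat h(\cX,\phi)\le\hat h(\cX_c,\phi)$ for every metric $\phi$, and Conjecture \ref{conj} holds for $\cX$.
\end{thm}

For non-toric varieties of dimension $n\ge3$ we do not prove the conjecture; see Section \ref{sec:outlook}.

\subsection{Comparison with previous results}

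\subsubsection{Height bounds}
For the canonical model of a K-semistable toric variety, Andreasson and Berman \cite{AB1} deduced from the Santal\'o inequality that
\begin{equation}\label{eq:AB}
2\hat h(\cX_c,\phi)\le\log\frac{(2\pi^2)^n}{\vol(X)}
\end{equation}
when $\phi$ is volume-normalized. This reduced the conjecture for $\cX_c$ to a gap in the possible degrees. They verified the gap for $\Q$-factorial $X$ with $n\le6$, and Li and Miao proved it in general \cite[Theorem 3.8]{LiM}. The conjecture is also known for diagonal hypersurfaces and in relative dimension one \cite{AB2}. Hattori and Odaka \cite{HO} showed that a model minimizes the Arakelov K-energy when its reductions satisfy a stability condition defined in terms of Frobenius. Their theorem applies to $\PP^n$, so that case of the inequality in Theorem \ref{thm:toric} should be credited to them. To our knowledge the conjecture was not known for any family of del Pezzo surfaces with moduli, such as the smooth cubic surfaces.

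\subsubsection{Methods}
Over a function field the counterpart of the conjecture is the semipositivity of the CM line bundle \cite{CP,XZ}. Its proofs rest on the positivity of direct images over the base curve, a tool which is missing over $\cO_F$. We keep one feature of such arguments, which goes back to Viehweg \cite{Vi}: an auxiliary line bundle is introduced, and its unknown minimal slope cancels at the end.

The concave transforms used below are those of Witt Nystr\"om \cite{WN} and Yuan \cite{Yu}. The archimedean estimate follows the method of Berndtsson and Lempert \cite{Be,BL} and ends with the Santal\'o inequality, as in \eqref{eq:AB}. The non-archimedean estimate rests on the lifting theorem of \cite{BMP}, a consequence of Bhatt's vanishing theorem. The choice of flags is modeled on \cite{AZ}, and the passage from a curve to a point on \cite{AS}.

\subsection{Organization}
Section \ref{sec:outline} outlines the argument, and Section \ref{sec:setup} expresses heights in terms of concave transforms. The local estimates are proved in Section \ref{sec:local} and applied to toric varieties in Section \ref{sec:toric}. Section \ref{sec:val} constructs the valuations needed on a surface. The basic height inequality is proved in Section \ref{sec:ineq}, and Theorems \ref{thm:main} and \ref{thm:index} are deduced in Section \ref{sec:proofs}.

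\section{Outline of the proof of Theorem \ref{thm:main}}\label{sec:outline}

Fix a globally generated multiple $mL$ and put $N=h^0(mL)$. There is an auxiliary metric $\psi$ for which the Bergman function of $H^0(mL)$ with respect to $\mu_\phi$ is the constant $N$. Let $\lambda$ be the infimum of the heights $h_\psi(P)$ of algebraic points, and choose $P$ almost attaining it.

We bound the Bergman kernel at $P$ from below by degenerating $X$ to a toric variety, along a valuation centered at $P$. By convexity the kernel decreases under the degeneration. In the limit it is controlled by the leading Taylor coefficients of sections of norm at most one. A parallel estimate holds at each finite place. After summing over all places, the product formula turns the leading coefficients into heights, and one obtains
\[
2m\,h_\psi(P)+\log N\ \ge\ 2\hat h(\cX,\phi)+2m\lambda-\log\frac{(2\pi^2)^2}{\vol(X)} .
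\]
The terms $h_\psi(P)$ and $\lambda$ cancel, which leaves \eqref{eq:AB} with an error $\log N$.

This argument requires the barycenter of the Okounkov body to be in a suitable position, and that is where K-semistability enters. Sometimes only the first coordinate of the barycenter can be adjusted, by means of an exceptional curve $E\cong\PP^1$ over $P$. We then repeat the argument on $E$ with the line bundle $\cO(2)$, at an extra cost of $\log3$. Finally, the gap between the degree of $\PP^2$ and the degrees of the non-toric surfaces absorbs both errors.

\section{Heights and concave transforms}\label{sec:setup}

\subsection{Models}
The normalized height does not change if we extend $F$, replace $\cX$ by the normalization of its base change, and pull back $\cL$. The trace embeds the dualizing sheaf of the normalization in that of the base change. Hence on the new model
\begin{equation}\label{eq:C}
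\cL=-(K_\cX+C),
\end{equation}
where $C$ is an effective vertical $\Q$-divisor. By the reduced fiber theorem \cite{BLR} we may thus assume that $\cX$ is normal with geometrically reduced fibers and that \eqref{eq:C} holds. All further base changes of $\cX$ are then normal, and we enlarge $F$ freely. In particular $F$ has no real places. Degrees $k$ of sections are always taken sufficiently divisible.

For a place $v$, the absolute value $|\cdot|_v$ extends the standard one on $\Q_v$, and $w_v:=[F_v:\Q_v]/[F:\Q]$. At a finite place, $\|\cdot\|_v$ is the metric defined by $\cL$. If $e$ generates $mL$ at $P\in X(F)$, the height of $P$ is given by
\[
m\,h_\phi(P)=-\sum_v w_v\log\|e(P)\|_v .
\]
A section is \emph{$v$-small} if it lies in $H^0(\cX\otimes\cO_v,k\cL)$, when $v$ is finite, or has supremum norm at most one, when $v$ is archimedean.

\subsection{Charts and Okounkov bodies}
A \emph{chart} over $P\in X$ consists of a resolution $Y\to X$, a rational point $o\in Y$ over $P$, and local coordinates $z_1,\dots,z_n$ at $o$. We require that near $o$ the exceptional locus lies in $\{z_1\cdots z_n=0\}$. Monomials are ordered either lexicographically or by a weight $u\in\R^n_{>0}$, with ties broken lexicographically. The leading term of a power series is its smallest term, and this notion extends multiplicatively to rational functions.

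An \emph{anti-form of degree $k$} is a non-zero rational section $s$ of $-kK_X$. With $dz/z:=\bigwedge_i dz_i/z_i$, write
\[
s=h\,(dz/z)^{-k},
\]
and let $\ell(s)z^{\nu(s)}$ be the leading term of $h$. For a generator of $kL$ at $P$, the function $h$ is a monomial times a unit. We denote its value $\nu$ by $kp$. The vector $p\in\Q^n$ does not depend on the order.

The \emph{Okounkov body} $\Delta$ is the closed convex hull of the points $\nu(s)/k$ for $s\in H^0(kL)$. Its volume is $\vol(X)$, and the $h^0(kL)$ distinct points of degree $k$ equidistribute in it as $k\to\infty$ \cite{LM,KK}. Its barycenter is denoted by $\bar\alpha$. The mean of a function $f$ over a convex body $\Theta$ is denoted by $\langle f\rangle_\Theta$.

When $n=2$, a \emph{flag} $(E,x)$ is a chart with $o=x$, $E=\{z_1=0\}$ and the lexicographic order. If $\nu_1(s)=0$, then $s|_E:=h|_E\,(dz_2/z_2)^{-k}$ is a well-defined anti-form on $E$, and
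\begin{equation}\label{eq:restr}
\nu(s)=\big(0,\ \ord_x(s|_E)-k\big).
\end{equation}

\subsection{Concave transforms}
The \emph{concave transform} $f_\cF$ of a family $\cF$ of anti-forms over $F_v$ is the smallest upper semicontinuous concave function such that
\[
f_\cF(\nu(s)/k)\ge k^{-1}\log|\ell(s)|_v^2\qquad\text{for all $s\in\cF$ of degree $k$.}
\]
Suppose that $\cF$ is closed under products and that $0$ is interior to the convex hull of its values. Taking rational convex combinations then gives
\begin{equation}\label{eq:f0}
f_\cF(0)=\sup\{k^{-1}\log|\ell(s)|_v^2:\ s\in\cF,\ \nu(s)=0\}.
\end{equation}
Let $f^\phi_v$ be the concave transform of the family of $v$-small sections. The first inequality below is essentially contained in \cite{Yu}.

\begin{lem}\label{lem:global}
Each $f_v^\phi$ is bounded above. Moreover, the following hold for every sufficiently large finite set $T$ of places.
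\begin{enumerate}
\item $\sum_{v\in T}w_v\langle f^\phi_v\rangle_\Delta\ge2\hat h(\cX,\phi)$.
\item Assume that each $\phi_v$ is a Fubini--Study metric, and put $\lambda=\inf_{X(\overline\Q)}h_\phi$. Let $\Sigma_k$ be a non-empty initial segment of the ordered set $\nu(H^0(kL))$. If the uniform probability measures on $\Sigma_k/k$ converge to $Q$, then
\[
\sum_{v\in T}w_v\int f_v^\phi\,dQ\ge2\lambda .
\]
\end{enumerate}
\end{lem}

\begin{proof}
At an archimedean place the upper bound follows from Cauchy's estimates. For the finite places, apply Eisenstein's theorem on algebraic power series to finitely many generators of the section ring of $\cL$. It shows that $f^\phi_v$ is bounded above, and that $f_v^\phi\le0$ outside a finite set $T$.

For a value $\alpha$ in degree $k$, let $g_v(k,\alpha)$ be the supremum of $\log|\ell(s)|_v^2$ over the $v$-small sections with $\nu(s)=\alpha$. Then $g_v(k,\alpha)\le kf^\phi_v(\alpha/k)$. By John's theorem we may replace the supremum norms by Hermitian ones, at a cost $O(\log k)$. The filtration of $H^0(kL)$ by $\nu$ has one-dimensional graded pieces. Computing with the generator of leading coefficient one, we see that the piece $\alpha$ has normalized arithmetic degree
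\[
\tfrac12\textstyle\sum_vw_vg_v(k,\alpha)+O(\log k).
\]
Hence the quotient of $H^0(kL)$ corresponding to $\Sigma_k$ has slope at most
\[
\frac{k}{2\,\#\Sigma_k}\sum_{\alpha\in\Sigma_k}\sum_{v\in T}w_vf^\phi_v(\alpha/k)+O(\log k).
\]
The slope of the whole space is $k\hat h+o(k)$, by the arithmetic Hilbert--Samuel theorem (see \cite{Zh} and \cite[Section 2]{AB1}). In case (2), Zhang's ampleness criterion \cite[Theorem 4.2 and Corollary 5.7]{Zh} says that, for $\epsilon>0$ and large $k$, the space $H^0(kL)$ is spanned by integral sections of norm at most $e^{-k(\lambda-\epsilon)}$. So every quotient has slope at least $k\lambda-o(k)$. Now let $k\to\infty$ and use the upper semicontinuity of $f^\phi_v$.
\end{proof}

The same proof applies to any ample line bundle, with sections expanded in a local trivialization. We will use this for $\cO(2)$ on $\PP^1$.

\subsection{Balanced metrics}
Let $M$ be a globally generated line bundle on a complex projective variety, with $N=h^0(M)$. Let $\mu\neq0$ be a finite absolutely continuous measure of mass $|\mu|$. By \cite{BLY,Do} there is a basis $(s_i)$ of $H^0(M)$ such that
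\[
\int\frac{s_i\bar s_j}{\sum_l|s_l|^2}\,\mu=\frac{|\mu|}{N}\,\delta_{ij}.
\]
The Fubini--Study metric $\|s\|^2=|s|^2/\sum_l|s_l|^2$ is called \emph{$\mu$-balanced}. By the Cauchy--Schwarz inequality it satisfies
\begin{equation}\label{eq:bal}
\sup\|s\|^2\le\frac N{|\mu|}\int\|s\|^2\mu,\qquad s\in H^0(M).
\end{equation}

\section{The local estimates}\label{sec:local}

\subsection{Archimedean places}
Let $U$ be a smooth complex affine variety with an \'etale map $z:U\to\C^n$ such that $z^{-1}(0)=\{o\}$. Put $U^*=U\setminus\{z_1\cdots z_n=0\}$. For a family $\cF$ of anti-forms $s=h(dz/z)^{-k}$ which are regular on $U^*$, set
\[
\mu_\cF:=\inf_{s\in\cF}|h|^{-2/k}\,|dz/z|^2,\qquad
\cB(\cF):=\sup_g\frac{|g_0|^2}{\int_{U^*}|g|^2\mu_\cF}.
\]
Here $g$ runs over the non-zero holomorphic functions on $U^*$, and $g_0$ is the constant term of the Laurent series of $g$ at $o$. We assume that the functions $|h|^{1/k}$ are locally uniformly bounded on $U^*$ and that the points $\nu(s)/k$ are bounded.

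Let $u\in\Z^n_{>0}$, or let $u=(1,0,\dots,0)$ with $\{z_1=0\}$ irreducible. Consider the Stein manifold
\[
\mathcal U:=\{(x,w,\tau)\in U\times(\C^*)^n\times\C:\ z_i(x)=\tau^{u_i}w_i\text{ for all }i\},
\]
which is \'etale over $(\C^*)^n\times\C$. Its fibers over $\tau\ne0$ are copies of $U^*$. Let $\val_u$ be the monomial valuation of weight $u$. Then $\tau^{-\val_u(h)}h$ is holomorphic on $\mathcal U$, and its restriction to $\tau=0$ defines the \emph{initial form} $\ini_u(s)$.

\begin{prop}\label{prop:arch}\leavevmode
\begin{enumerate}
\item If $\val_u(h)/k$ is bounded on $\cF$, then $\cB(\cF)\ge\cB(\ini_u\cF)$.
\item If $\Theta$ is a convex body with barycenter $0$, then
\[
\langle f_\cF\rangle_\Theta\le\log\cB(\cF)+\log\frac{(2\pi^2)^n}{\vol(\Theta)} .
\]
\end{enumerate}
\end{prop}

\begin{proof}
(1) The functions $k^{-1}\log|\tau^{-\val_u(h)}h|^2$ are locally uniformly bounded above where $\tau\neq0$, hence everywhere by the maximum principle. Let $\Psi$ be the psh regularization of their supremum. For $\tau\ne0$ it depends only on $x$ and $|\tau|$, and it is Lipschitz in $\log|\tau|$. Define $\cB(\tau)$ as above, using the measure $e^{-\Psi}|dw/w|^2$ on the fiber over $\tau$. Then $\cB(1)=\cB(\cF)$ and $\cB(0)\ge\cB(\ini_u\cF)$. The function $\cB(\tau)$ is radial, and continuous for $\tau\ne0$. It is bounded near $0$, because the constant term is a mean over a small torus.

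Next we check that $\log\cB$ has the submean value property. This is Berndtsson's theorem \cite{Be}, and we recall how it follows from the sharp Ohsawa--Takegoshi theorem \cite{Bl,GZ}. According to the latter, an $L^2$ holomorphic function $g$ on the fiber over the center of a disc extends to a holomorphic function $G$ over the disc, in such a way that the mean of $\|G_\tau\|^2$ is at most $\|g\|^2$. The constant term of $G_\tau$ is holomorphic in $\tau$. So $\log|g_0|^2$ is at most the mean of $\log\cB(\tau)+\log\|G_\tau\|^2$, and Jensen's inequality gives the claim.

We may assume that $\cB(0)>0$. Then $\log\cB$ is convex in $\log|\tau|$ and bounded above near $0$, hence increasing. The submean value property at $0$ now gives $\cB(0)\le\cB(1)$.

(2) We may assume that the left hand side is finite, so that $0$ is interior to the convex hull of the values. Given a finite subfamily, choose $u\in\Z^n_{>0}$ so that each initial form is the leading term. Apply (1), test with $g=1$, and put $y_i=\log|w_i|^2$. This gives
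\[
\cB(\cF)^{-1}\le\pi^n\int_{\R^n}e^{-\Phi(y)}dy,\qquad \Phi(y):=\sup_s k^{-1}\big(\log|\ell(s)|^2+\nu(s)\cdot y\big).
\]
By dominated convergence the same holds with the supremum taken over all of $\cF$. The Legendre transform of $\Phi$ is then $-f_\cF$. The functional Santal\'o inequality \cite{AKM} provides $y_0\in\R^n$ such that
\[
\int e^{-\Phi}dy\cdot\int e^{f_\cF(\alpha)+y_0\cdot\alpha}d\alpha\le(2\pi)^n.
\]
By Jensen's inequality the second integral is at least $\vol(\Theta)\exp\langle f_\cF\rangle_\Theta$.
\end{proof}

\subsection{Finite places}
Let $K$ be a finite extension of $F_v$, with ring of integers $\cO$. Let $\cY$ be a normal integral scheme, projective and flat over $\cO$, and let $G$ be a $\Q$-Cartier $\Q$-divisor on $\cY$. Following \cite{BMP}, put
\[
\Bo(\cY,G):=\bigcap_{\pi:\cY'\to\cY}\operatorname{Tr}H^0\big(\cY',\omega_{\cY'}(\lceil\pi^*G\rceil)\big)\ \subset\ H^0\big(\cY,\omega_\cY(\lceil G\rceil)\big),
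\]
where $\pi$ runs over the finite covers by normal integral schemes. For a prime divisor $W$, the module $\Bo_W(\cY,G)$ is defined in the same way with $\omega_{\cY'}(W'+\lceil\pi^*G\rceil)$, for a compatible choice of prime divisors $W'$ over $W$. We view these as modules of rational differential forms. Two properties follow directly from the definitions.
\begin{enumerate}
\item[(a)] If $\rho:\widetilde\cY\to\cY$ is projective and birational, then $\Bo(\widetilde\cY,\rho^*G)\subset\Bo(\cY,G)$.
\item[(b)] If $G'-G$ is effective and contains $W$ in its support, then $\Bo_W(\cY,G)\subset\Bo(\cY,G')$. To see this, use covers on which both divisors become integral.
\end{enumerate}

\begin{thm}[{\cite[Theorem 7.2]{BMP}}]\label{thm:lift}
Assume that $G$ is semiample and big on the generic fiber. Let $W$ be a horizontal prime divisor, not contained in the support of $G$, with normalization $\widetilde W$. Then the residue map $\Bo_W(\cY,G)\to\Bo(\widetilde W,G|_{\widetilde W})$ is surjective.
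\end{thm}

In \cite{BMP} this is stated for a Cartier divisor $M$ and an effective boundary, in which $W$ has coefficient one, such that $G$ is $M-K_\cY$ minus the boundary. To obtain the form above, choose $M$ so that $M-K_\cY-G$ is such a boundary.

\begin{lem}\label{lem:lift}
Fix a chart over $K$ with the lexicographic order. Let $s_0,s_1^\pm,\dots,s_n^\pm$ be anti-forms of degree $k$ over $K$. Assume that $\nu(s_0)=0$ and $\ell(s_0)=a^k$ with $a\in K$. Assume also that the first non-zero entry of $\nu(s_i^\pm)$ is the $i$-th one and has sign $\pm$. Then there is a rational function $g$ with leading term $az^0$ such that
\begin{equation}\label{eq:ord}
\ord_\Gamma g\ge\big\lfloor k^{-1}\min_s\ord_\Gamma s\big\rfloor
\end{equation}
for every prime divisor $\Gamma$ on $\cX\otimes\cO$. Here $s$ runs over the given anti-forms, viewed as sections of $-kK_{\cX\otimes\cO}$. If $n=2$, then \eqref{eq:ord} also holds at every point of the smooth projective model of $E=\{z_1=0\}$, for $g|_E$ and the three anti-forms $s_0|_E$, $s_2^\pm|_E$.
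\end{lem}

\begin{proof}
Dividing all the anti-forms by $a^k$, we may assume that $a=1$. Let $h_0,h_i^\pm$ be their coefficients. Put $Y_i=\{z_1=\dots=z_i=0\}$, and let $I_i$ be the set of successive restrictions to $Y_i$ of $h_0$ and of the $h_j^\pm$ with $j>i$.

We choose normal projective models $\cY_i$ of $Y_i$ over $\cO$ inductively. The model $\cY_0$ dominates $\cX\otimes\cO$. For $i<n$ we require that $Y_{i+1}$ appears as a divisor $W_{i+1}$ on $\cY_i$, and that the fractional ideals generated by $I_i$ and by $I_i\setminus\{h_{i+1}^-\}$ are invertible. Write these ideals as $\cO(kG_i)$ and $\cO(kG_i^+)$. The next model $\cY_{i+1}$ is taken to dominate $\widetilde W_{i+1}$. At the last step $\cY_n=\operatorname{Spec}\cO$, $I_n=\{1\}$ and $G_n=0$.

The divisor $G_i^+$ is semiample. It is big, because the functions $h_j^+/h_0$ with $j>i$ have linearly independent values and are therefore algebraically independent. Its support does not contain $W_{i+1}$, and its pull-back to $\cY_{i+1}$ is $G_{i+1}$. Moreover $G_i-G_i^+$ is effective and contains $W_{i+1}$. By (a), Theorem \ref{thm:lift} and (b), every element of $\Bo(\cY_{i+1},G_{i+1})$ is thus the residue of an element of $\Bo(\cY_i,G_i)$ with at most a simple pole along $W_{i+1}$.

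The trace $\operatorname{Hom}_\cO(\cO',\cO)\to\cO$ is surjective for every finite extension $\cO'$, so $1\in\Bo(\cY_n,0)$. Lifting $n$ times gives a form $g\,dz/z\in\Bo(\cY_0,G_0)$, where $g$ has leading term $1$. Its first residue lies in $\Bo(\cY_1,G_1)$. Both assertions now follow from $\Bo(\cY_i,G_i)\subset H^0(\omega_{\cY_i}(\lceil G_i\rceil))$.
\end{proof}

For $P\in X(F)$, let $P_v$ be its reduction, a closed point of $\cX\otimes\cO_v$.

\begin{prop}\label{prop:na}
Fix a chart over $P$ and a monomial order. Let $\cF$ be the family of all sections of the bundles $k\cL$ defined near $P_v$. If $0$ is interior to the convex hull of its values, then $|\ell(s)|_v\le1$ for all $s\in\cF$ with $\nu(s)=0$.
\end{prop}

\begin{proof}
Choose finitely many members of $\cF$ whose values surround $0$. After a toric blow-up of the chart, the leading terms of these members and of $s$ are the lexicographic ones. Suitable products provide anti-forms $s_i^\pm$ as in Lemma \ref{lem:lift}, with $s_0$ a power of $s$. Extend $K$ so that $\ell(s_0)=a^k$. By \eqref{eq:C}, \eqref{eq:ord} and normality, the resulting function $g$ is regular at the reduction of $P$. Hence $a=g(P)$ is integral.
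\end{proof}

\section{Toric varieties}\label{sec:toric}

\begin{proof}[Proof of Theorem \ref{thm:toric}]
\emph{Step 1: the inequality.} Use monomial coordinates at a fixed point of a toric resolution, with the lexicographic order. Then $\Delta$ is the moment polytope, and K-semistability means that $\bar\alpha=0$. The sections over $\cX_c$ form the lattice spanned by the $z^\alpha(dz/z)^{-k}$ with $\alpha\in k\Delta$. The two models agree outside a finite set $T$ of finite places.

Compare the two lattices by means of bases which are triangular with respect to $\nu$. In the notation of the proof of Lemma \ref{lem:global}, the Hilbert--Samuel theorem gives
\[
2\hat h(\cX,\phi)-2\hat h(\cX_c,\phi)=\lim_{k\to\infty}\sum_{v\in T}w_v\frac{\sum_\alpha g_v(k,\alpha)}{k\,h^0(kL)}
\le\sum_{v\in T}w_v\langle f^\phi_v\rangle_\Delta .
\]
By concavity, \eqref{eq:f0} and Proposition \ref{prop:na}, we have $\langle f^\phi_v\rangle_\Delta\le f^\phi_v(0)\le0$. This proves the first assertion. Conjecture \ref{conj} holds for $\cX_c$ by \cite[Theorem 3.8]{LiM}; for $n=2$ this is \cite[Theorem 1.2]{AB1}. Applying it at each archimedean place, we obtain the conjectured inequality for $\cX$.

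\emph{Step 2: the case of equality.} Equality forces $X=\PP^n$ and $\phi$ to be K\"ahler--Einstein. It also forces each $f_v^\phi$, $v\in T$, to be linear on $\Delta$. Identify sections of $L$ with forms of degree $n+1$ in $x_0,\dots,x_n$, so that $x_0\cdots x_n$ corresponds to $(dz/z)^{-1}$. Over a ramified extension $\cO$ of $\cO_v$, the model $\cH:=\cL/(n+1)$ of $\cO(1)$ is an integral Weil divisor. The homogeneous extension of $f^\phi_v$ is a linear function $\chi$ of the exponents in $\R^{n+1}_{\ge0}$. It satisfies $\chi(\mathbf 1)=0$, where $\mathbf 1=(1,\dots,1)$. Taking powers shows that any section of a multiple of $\cH$ with leading exponent $\beta$ has $\log|\ell|^2\le\chi(\beta)$.

Let $e_i$ be the exponent of $x_i$, and let $\epsilon>0$. The point $\mathbf 1+e_i$ is interior to the orthant. So there is a section of $k(\cL+\cH)$ with leading exponent $k(\mathbf 1+e_i)$ and $\log|\ell|^2\ge k(\chi(e_i)-\epsilon)$, and there are further sections whose exponents surround this one. Apply Lemma \ref{lem:lift} to their quotients by $x_i^k$. Then $gx_i$ is a section of $\cH$ over an extension of $\cO$, with leading exponent $e_i$ and $\log|\ell|^2\ge\chi(e_i)-\epsilon$.

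The modules of leading coefficients commute with base change. Hence there are $\sigma_i\in H^0(\cH)$ with leading exponent $e_i$ and $\log|\ell(\sigma_i)|^2=\chi(e_i)$. The monomials in the $\sigma_i$ have the largest possible leading coefficients, so they form a basis of the section ring. Thus $\cX\otimes\cO\cong\PP^n_\cO$, and $\chi(\mathbf 1)=0$ gives $C=0$.

If the original model over $\Z$ is normal, then $C$ is the conductor of its base change, which is therefore normal as well. The original model is thus a Severi--Brauer scheme over $\Z$, that is, $\PP^n_\Z$.
\end{proof}

\section{Valuations on del Pezzo surfaces}\label{sec:val}

In this section $X$ is a K-semistable del Pezzo surface over $\overline\Q$, and $P\in X$. The singularities of $X$ are klt \cite{Od}, hence quotient singularities. Let $A$ denote the log discrepancy of a valuation and $S$ its expected vanishing order for $L$. K-semistability means that $A\ge S$ (see \cite{BJ}).

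In a chart we have
\begin{equation}\label{eq:AS}
A(\val_u)=-u\cdot p,\qquad S(\val_u)\le u\cdot(\bar\alpha-p),
\end{equation}
with equality if the order refines the weight $u$. For the inequality, use a basis of $H^0(kL)$ compatible with both $\val_u$ and $\nu$. In particular, for a flag $(E,x)$ with $\delta=A(E)/S(E)$ there is a number $b=b(E,x)$ such that
\begin{equation}\label{eq:b}
p+\delta(\bar\alpha-p)=(0,-b).
\end{equation}
We say that $Y$ is \emph{adapted} to a curve $E\subset Y$ if $(K_Y+E)\cdot\Gamma\ge0$ for all exceptional curves $\Gamma\ne E$ over $P$.

\begin{defn}\label{def:datum}
A \emph{datum} at $P$ is a number $\delta\ge1$ together with one of the following.
\begin{enumerate}
\item[(I)] A chart over $P$ and an order such that $p+\delta(\bar\alpha-p)=0$.
\item[(II)] An exceptional curve $E\cong\PP^1$ over $P$, on an adapted resolution with simple normal crossing exceptional locus, such that $\delta=A(E)/S(E)$ and $0\le b(E,x)\le1$ for all $x\in E$.
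\item[(III)] A flag $(Z,x)$ over $P$, where $Z$ is the strict transform of a curve on $X$, such that $\delta=1/S(Z)$ and $b(Z,x)\ge0$.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:datum}
Every $P\in X$ admits a datum with $\delta\le3/\sqrt V$ which, if it is of type (III), also satisfies $b\le1-\delta^2V/12$.
\end{prop}

We will minimize $A/S$ over the valuations centered at $P$. Two lemmas are needed.

\begin{lem}\label{lem:first}
In a chart, let $u_j=u+\epsilon_j\xi$ be positive weights with $\epsilon_j\downarrow0$. Let $\delta$ be the value of $A/S$ at $\val_u$, and assume that $A/S\ge\delta$ at each $\val_{u_j}$. Then, for the order given by $u$ with ties broken by $\xi$,
\[
\xi\cdot\big(p+\delta(\bar\alpha-p)\big)\le0 .
\]
\end{lem}

\begin{proof}
Let $\Delta_j$ and $\bar\alpha_j$ correspond to an order refining $u_j$. Each fixed section has the same leading term for this order and for the limit order, once $j$ is large. So $\Delta_j$ eventually contains any compact subset of the interior of $\Delta$. All these convex bodies have the same area, hence $\bar\alpha_j\to\bar\alpha$. By \eqref{eq:AS},
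\[
-u_j\cdot p\ \ge\ \delta\,u_j\cdot(\bar\alpha_j-p)\ \ge\ -u\cdot p+\delta\epsilon_j\,\xi\cdot(\bar\alpha_j-p).
\]
Cancel $-u\cdot p$, divide by $\epsilon_j$ and pass to the limit.
\end{proof}

The proof also shows that $S(\val_u)$ is continuous in $u$.

\begin{lem}\label{lem:diff}
Let $Y$ be adapted to $E$, and let $s$ be a section of $kL$ near $P$ with $\nu_1(s)=0$. Then $s|_E$ has no pole at the smooth points of $E$ over $P$. If $E$ is exceptional, then $s|_E$ vanishes to order at least $k/2$ wherever $E$ meets an exceptional curve $\Gamma$ with $\Gamma^2\le-2$.
\end{lem}

\begin{proof}
Near the fiber over $P$, write the divisor of $s$ on $Y$ as $k(E+D+\sum a_\Gamma\Gamma)\sim-kK_Y$. Here $\Gamma$ runs over the exceptional curves other than $E$, and $D\ge0$ has no exceptional component. For each such curve $\Gamma'$,
\[
\big(\textstyle\sum a_\Gamma\Gamma\big)\cdot\Gamma'\le-(K_Y+E)\cdot\Gamma'\le0.
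\]
By the negativity lemma all $a_\Gamma\ge0$. If $\Gamma$ meets $E$, the same inequality and $K_Y\cdot\Gamma=-2-\Gamma^2$ give $a_\Gamma\Gamma^2\le\Gamma^2+1$. So $a_\Gamma\ge1/2$ when $\Gamma^2\le-2$. Finally, the divisor of $s|_E$ is $k(D+\sum a_\Gamma\Gamma)|_E$.
\end{proof}

Consider a flag $(E,x)$ on an adapted resolution, and the cone $\mathcal C=p+\R_{\ge0}(\Delta-p)$. Each rational interior point of $\mathcal C$ equals $\nu(s)/k$ for a section $s$ defined near $P$, namely a global section times an integer power of a local generator. By \eqref{eq:restr} and Lemma \ref{lem:diff},
\begin{equation}\label{eq:cone}
\mathcal C\text{ lies above the line through }p\text{ and }(0,-1).
\end{equation}
Since $(0,-b)$ is interior to $\mathcal C$, we get $b\le1$. Suppose in addition that $E$ is exceptional and meets two exceptional curves with $\Gamma^2\le-2$, at two points other than $x$. As $s|_E$ has degree $2k$, we then have $\ord_x(s|_E)\le k$. Hence
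\begin{equation}\label{eq:two}
b(E,x)\ge0\quad\text{in this case.}
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:datum}]
\emph{Step 1: minimizing on dual graphs.} Let $Y_1$ be the minimal resolution, blown up at $P$ if $P$ is smooth. For an exceptional curve $\Gamma$ over $P$, adjunction gives $A(\Gamma)\le2/|\Gamma^2|$. The estimate $\vol(L-t\Gamma)\ge V-|\Gamma^2|t^2$, with the volume normalized so that $\vol(L)=V$, gives $S(\Gamma)\ge\frac23\sqrt{V/|\Gamma^2|}$. So $A(\Gamma)/S(\Gamma)\le3/\sqrt V$.

Given $Y_j$, we minimize $A/S$ on the dual graph of the exceptional curves over $P$, viewed as a compact set of monomial valuations. There are three possibilities.

If the minimum is attained at an irrational point of an edge, then Lemma \ref{lem:first}, applied in both directions, gives a datum of type (I).

If it is attained at a rational interior point of an edge, we blow up intersection points until the corresponding curve $E$ appears. Then $E$ is the only $(-1)$-curve over $P$, and it meets exactly two other exceptional curves. We have $b\ge0$ at these two points by Lemma \ref{lem:first}, and at all other points by \eqref{eq:two}. This is a datum of type (II).

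Otherwise the minimum is attained at a vertex $E_j$. If $b(E_j,x)\ge0$ for all $x$, we again have a datum of type (II). If not, choose $x_j$ with $b(E_j,x_j)<0$. By Lemma \ref{lem:first}, $x_j$ lies on no other exceptional curve. Let $Y_{j+1}$ be the blow-up of $x_j$. By the same lemma the minimum for $Y_{j+1}$ is strictly smaller, so it is attained on the new edge, away from $E_j$. In particular the only $(-1)$-curve of $Y_{j+1}$ over $P$ is an endpoint of the edge in question. This justifies the assertion about $(-1)$-curves above, and it shows that the resolutions used are adapted.

\emph{Step 2: an infinite sequence follows a curve.} Suppose that the process does not stop. Then $E_{j+1}$ is the exceptional curve over $x_j$, and $A(E_j)=A(E_1)+j-1$. Since $A/S$ decreases, $S(E_j)$ grows at least linearly in $j$. Fix a projective embedding of $Y_1$, and consider the components of the divisors in $|kL|$. We find $\epsilon>0$ and irreducible curves $C_j\subset Y_1$ such that, for large $j$,
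\[
\ord_{E_j}(C_j)=\sum_{i<j}m_i(C_j)\ge\epsilon j\deg C_j.
\]
Here $m_i$ is the multiplicity at $x_i$ of the strict transform, and it is non-increasing in $i$. If $j\le j'$ and $C_j\ne C_{j'}$, then B\'ezout's theorem and Chebyshev's sum inequality give
\[
\deg C_j\deg C_{j'}\ge C_j\cdot C_{j'}\ge\sum_{i<j}m_i(C_j)\,m_i(C_{j'})\ge(j-1)\epsilon^2\deg C_j\deg C_{j'} .
\]
Hence $C_j$ is a fixed curve $Z$ for large $j$. It passes through every $x_i$, so it is not exceptional.

For large $j$ the strict transform of $Z$ is smooth at $x_j$ and transversal to $E_j$, and $Y_j$ is adapted to it. Take coordinates at $x_j$ with $Z=\{z_1=0\}$ and $E_j=\{z_2=0\}$. Then $E_{j+i}$ corresponds to the weight $(1,1/i)$, up to scaling. The values of $A/S$ at these curves decrease to $\delta=1/S(Z)$. So Lemma \ref{lem:first} gives $b(Z,x_j)\ge0$, and we have a datum of type (III).

\emph{Step 3: the bound on $b$.} Let $l(t)$ be the lengths of the vertical slices of $\Delta$. The horizontal width of $\Delta$ is at most three times the distance from its barycenter to its left edge, that is, at most $3/\delta$. By \eqref{eq:cone} and the Cauchy--Schwarz inequality, the vertical distance from $\bar\alpha$ to the line through $p$ and $(0,-1)$ is at least
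\[
\frac{\int l^2}{2\int l}\ge\frac{V/2}{2\cdot3/\delta}=\frac{\delta V}{12}.
\]
By \eqref{eq:b} this distance equals $(1-b)/\delta$.
\end{proof}

\section{The height inequality for surfaces}\label{sec:ineq}

Throughout this section $n=2$. For a datum as in Definition \ref{def:datum}, put
\[
c:=\delta-1,\qquad
c':=\begin{cases}2b/(L\cdot Z)&\text{in type (III),}\\0&\text{otherwise,}\end{cases}\qquad
\theta:=\begin{cases}3&\text{in type (II),}\\1&\text{otherwise.}\end{cases}
\]

\begin{prop}\label{prop:main}
Assume that $mL$ is Cartier and globally generated, and put $N=h^0(mL)$. Assume that every $P\in X(\overline\Q)$ has a datum with $c+c'\le m$. Then, for any volume-normalized $\phi$,
\[
2\hat h(\cX,\phi)\le\log\frac{(2\pi^2)^2N}{\vol(X)}+\sup_P\log\frac{\theta}{\delta^2}.
\]
\end{prop}

\subsection{An integral model of the exceptional curve}
For data of type (II) we need a complement to Proposition \ref{prop:na}.

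\begin{lem}\label{lem:model}
Let $E$ be a datum of type (II) at $P$, with $E\cong\PP^1_F$. Then $E$ has a model $\cE$ which is a $\PP^1$-bundle over $\cO_F$ and has the following property. If $v$ is finite and $s$ is a section of $k\cL$ near $P_v$ with $\nu_1(s)=0$, then $s|_E$ extends to a section of $-kK_\cE$ over $\cO_v$.
\end{lem}

\begin{proof}
Write a rational function which restricts to a coordinate on $E$ as a quotient of two elements of $\cO_{X,P}$. They have the same order $d>0$ along $E$. Let $J_i\subset\cO_\cX$ be the ideal of functions with $\ord_E\ge i$. Then $J_d/J_{d+1}$ is a finitely generated torsion free module over $\cO_\cX/J_1=\cO_F$. Let $\Lambda$ be its intersection with the $F$-span of our two elements. This is a lattice of rank two, whose formation commutes with flat base change. We put $\cE=\PP(\Lambda)$.

Fix $v$ and $s$. Choose functions $u_0,u_1$, regular at $P_v$, whose classes form a basis of $\Lambda\otimes\cO_v$, and put $t=u_1/u_0$. By Lemma \ref{lem:diff}, $s|_E=R(t)\partial_t^k$ for a polynomial $R$ of degree at most $2k$. We must show that its Gauss norm is at most one. After extending the field and replacing $t$ by an integral translate, we may assume that the Gauss norm equals $|R(0)|$. We use the flag $(E,\{t=0\})$.

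Let $\gamma$ generate $k\cL$ at $P_v$, so that $\nu_1(\gamma)=-kA(E)<0$. Replacing $s$ by a power, we find $j>0$ with $\nu_1(\gamma u_1^j)=0$. Put
\[
s_0=st^k,\qquad s_1^-=\gamma,\qquad s_1^+=su_0,\qquad s_2^-=s,\qquad s_2^+=\gamma u_1^jt^k .
\]
Then $\nu(s_0)=0$, $\ell(s_0)=R(0)$ and $\nu(s_2^-)=(0,-k)$. Lemma \ref{lem:diff}, applied to $\gamma u_0^j$, gives $\nu_2(s_2^+)\ge j$. After a further extension of the field, Lemma \ref{lem:lift} provides a function $g$ with $g|_E(0)^k=R(0)$.

All five anti-forms become regular at $P_v$ when multiplied by $u_0^k$. So $gu_0$ is regular at $P_v$. On $E$, the anti-forms $s_0|_E$ and $s_2^\pm|_E$ have no poles, except for poles of order at most $k$ at $t=\infty$. So $g|_E=a_0+a_1t$. The class of $gu_0$ is therefore the element $a_0u_0+a_1u_1$ of the base change of $\Lambda$. Hence $|a_0|\le1$ and $|R(0)|\le1$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}

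\emph{Step 1: the auxiliary metric and the point.} Choose $\psi$ so that $m\psi_v$ is $\mu_{\phi_v}$-balanced at each archimedean place. Put $\lambda=\inf h_\psi$, and choose $P$ with $h_\psi(P)\le\lambda+\epsilon$. Extend $F$ so that $P$ and its datum are defined over $F$. Let $e$ generate $mL$ at $P$. For each place $v$, consider the family
\[
\cF_v:=\{ss'/e^k:\ s\in H^0(kL)\text{ is $v$-small for }\phi,\ \ s'\in H^0(kmL)\text{ is $v$-small for }\psi\}.
\]
Its members are sections of $kL$ near $P$, and it is closed under products.

Fix a chart belonging to the datum. In type (II) this is a flag $(E,x)$, where $x$ will be chosen in Step 4. Scale $e$ so that $\ell(e)=1$. Put $c''=m-c-c'\ge0$, and in type (III) put $q=p+(0,L\cdot Z/2)$. Set
\[
a_v:=\langle f_v^\phi\rangle_\Delta+c\,\langle f^\psi_v\rangle_\Delta+c'f_v^\psi(q)+c''f_v^\psi(p),
\]
where terms containing $c'$ are omitted in types (I) and (II).

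We apply Lemma \ref{lem:global}(2) to $\psi$ with three choices of $\Sigma_k$: all the values, the single value $kp$, and the values of the sections which do not vanish along $Z$. There are $kL\cdot Z+O(1)$ values of the last kind. They equidistribute on the segment from $p$ to $p+(0,L\cdot Z)$, whose midpoint is $q$. Together with concavity and Lemma \ref{lem:global}(1), this gives
\begin{equation}\label{eq:sum}
\sum_{v\in T}w_va_v\ge2\hat h(\cX,\phi)+2m\lambda .
\end{equation}

For $\alpha\in\Delta$, the definition of $\cF_v$ and the concavity of $f_v^\psi$ give
\[
f_{\cF_v}\big(\alpha+c(\alpha-p)+c'(q-p)\big)\ge f_v^\phi(\alpha)+cf^\psi_v(\alpha)+c'f^\psi_v(q)+c''f^\psi_v(p).
\]
Hence
\begin{equation}\label{eq:Theta}
a_v\le\langle f_{\cF_v}\rangle_\Theta,\qquad\Theta:=p+\delta(\Delta-p)+c'(q-p).
\end{equation}
The body $\Theta$ has area $\delta^2\vol(X)$. Its barycenter is $0$ in types (I) and (III), and $(0,-b)$ in type (II).

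We record two more facts. First let $v$ be archimedean, and let $U$ be a small affine neighborhood of the origin of the chart. We have $\mu_{\cF_v}\ge\|e\|_v^2\,\mu_{\phi_v}$, where the norm is that of $m\psi_v$. If $g$ is holomorphic on $U^*$ and square integrable for $\mu_{\cF_v}$, then $ge$ is a square integrable section of $mL$. It extends over the regular locus of $X$, and then over $X$ by normality. The constant term of $g$ is $g(P)$. So \eqref{eq:bal} gives
\begin{equation}\label{eq:upper}
\cB(\cF_v)\le N\,\|e(P)\|_v^{-2}.
\end{equation}
Now let $v$ be finite, and let $\gamma$ generate $km\cL$ at $P_v$. Then
\begin{equation}\label{eq:factor}
ss'/e^k=(ss'/\gamma)\cdot(\gamma/e^k).
\end{equation}
The first factor is a section of $k\cL$ near $P_v$. The second is a unit at $P$, and its value there has absolute value $\|e(P)\|_v^{-k}$.

\emph{Step 2: types (I) and (III).} For archimedean $v$, Proposition \ref{prop:arch}(2) together with \eqref{eq:Theta} and \eqref{eq:upper} yields
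\[
a_v\le-\log\|e(P)\|_v^2+\log\frac{(2\pi^2)^2N}{\delta^2\vol(X)} .
\]
For finite $v$, concavity, \eqref{eq:f0}, \eqref{eq:factor} and Proposition \ref{prop:na} yield
\[
a_v\le f_{\cF_v}(0)\le-\log\|e(P)\|_v^2 .
\]
Sum these inequalities over a large set $T$ and use \eqref{eq:sum}. The result is
\[
2\hat h(\cX,\phi)+2m\lambda\le2m\,h_\psi(P)+\log\frac{(2\pi^2)^2N}{\delta^2\vol(X)},
\]
which is the desired bound up to an error $2m\epsilon$.

\emph{Step 3: a measure on $E$ in type (II).} Let $v$ be archimedean, and let $\ini$ denote the initial form for $u=(1,0)$. It is intrinsically defined on the normal bundle of $E$. Let $\mu_v$ be the push-forward to $E$ of $\|e(P)\|_v^{-2}\mu_{\ini\cF_v}$. This measure depends neither on $e$ nor on the point $x$. By Proposition \ref{prop:arch}(1) and \eqref{eq:upper}, tested with $g=1$, its mass is at least $1/N$ (it may be infinite).

We claim that $\mu_v$ dominates a smooth positive volume form. Let $t$ be a coordinate on $E$, and write the initial form of $s\in\cF_v$ as $R_s(t)z_1^{d_s}(z_1\partial_{z_1}\wedge\partial_t)^k$. The numbers $d_s/k$ are bounded. They take both signs, since $(0,-b)$ is interior to $\Theta$. Up to a constant, the density of $\mu_v$ is
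\[
\int_\R\exp\Big(-\sup_sk^{-1}\big(\log|R_s(t)|^2+d_sy\big)\Big)\,dy .
\]
The supremum is uniformly Lipschitz in $y$. Since $\cF_v$ is closed under products, its minimum over $y$ equals
\[
\eta(t):=\sup\{k^{-1}\log|R_s(t)|^2:\ d_s=0\}.
\]
So the density is at least a constant times $e^{-\eta}$. By Lemma \ref{lem:diff}, each $R_s$ with $d_s=0$ is a polynomial of degree at most $2k$. The function $\eta$ is bounded above on some disc, as seen in the proof of Proposition \ref{prop:arch}(1). The Bernstein--Walsh inequality then gives $\eta\le2\log(1+|t|^2)+O(1)$, which proves the claim.

\emph{Step 4: conclusion in type (II).} At each archimedean place choose a measure $\mu_v'\le\mu_v$ of mass $1/N$. Give the line bundle $\cO(2)$ on the model $\cE$ of Lemma \ref{lem:model} the $\mu'_v$-balanced metrics. Let $h_E$ be the corresponding height on $E(\overline\Q)$ and $\lambda_E$ its infimum. Choose $x$ with $h_E(x)\le\lambda_E+\epsilon$, extend $F$, and use the flag $(E,x)$.

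Let $e'$ generate $\cO(2)$ at $x$, and let $f^E_v$ be the concave transforms of $\cO(2)$ on $[0,2]$. Since $0\le b\le1$, we can apply Lemma \ref{lem:global}(2) to the values in $[0,2bk]$. This gives
\begin{equation}\label{eq:sumE}
\sum_{v\in T}w_vf_v^E(b)\ge2\lambda_E .
\end{equation}
Let $\cG_v$ be the family of anti-forms $\ini(s)\,\sigma/e'^k$ on the normal bundle of $E$, where $s\in\cF_v$ has degree $k$ and $\sigma$ is a $v$-small section of $\cO(2k)$. The body $\Theta':=\Theta+(0,b)$ has barycenter $0$, and by \eqref{eq:Theta},
\[
a_v+f_v^E(b)\le\langle f_{\cG_v}\rangle_{\Theta'} .
\]

Let $v$ be archimedean, and let $g$ be a square integrable competitor for $\cB(\cG_v)$. Averaging over rotations of $z_1$ preserves the constant term and does not increase the norm. So we may assume that $g$ is a function on $E$ minus finitely many points. Then
\[
\int|g|^2\mu_{\cG_v}\ge\|e(P)\|_v^2\int_E\|ge'\|_v^2\,\mu_v .
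\]
By Step 3, $ge'$ extends to a holomorphic section of $\cO(2)$. Applying \eqref{eq:bal} to $\mu_v'$ gives
\[
\cB(\cG_v)\le3N\,\|e(P)\|_v^{-2}\,\|e'(x)\|_v^{-2}.
\]
By Proposition \ref{prop:arch}(2),
\[
a_v+f^E_v(b)\le-\log\|e(P)\|_v^2-\log\|e'(x)\|_v^2+\log\frac{3\,(2\pi^2)^2N}{\delta^2\vol(X)} .
\]

Let $v$ be finite, and take a member of $\cG_v$ with $\nu=0$. In the notation of \eqref{eq:factor}, Lemma \ref{lem:model} shows that $(ss'/\gamma)|_E\cdot\sigma$ is an integral section of $-kK_\cE\otimes\cO(2k)$. It vanishes to order $k$ at $x$. Expand it in an integral coordinate $t$ on $\cE$ centered at $x$. The coefficient of $(t\partial_t)^k$ is then integral, and it does not depend on the choice of coordinate. Hence
\[
a_v+f_v^E(b)\le f_{\cG_v}(0)\le-\log\|e(P)\|_v^2-\log\|e'(x)\|_v^2 .
\]
Summing over $T$ and using \eqref{eq:sum} and \eqref{eq:sumE}, we obtain
\[
2\hat h(\cX,\phi)+2m\lambda+2\lambda_E\le2m\,h_\psi(P)+2h_E(x)+\log\frac{3\,(2\pi^2)^2N}{\delta^2\vol(X)} .
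\]
Letting $\epsilon\to0$ completes the proof.\qed

\section{Proofs of the main results for surfaces}\label{sec:proofs}

When $mL$ is Cartier, Riemann--Roch and Kawamata--Viehweg vanishing give
\[
N=1+\vol(X)\,m(m+1).
\]

\subsection{Proof of Theorem \ref{thm:index}}
Take $m=3r$. Since $rL$ is Cartier, we have $V\ge1/r$ and $L\cdot Z\ge1/r$ for every curve $Z$. So $mL-K_X=(m+1)L$ has square greater than $9$, and degree greater than $3$ on every curve. On a klt surface these conditions imply that the Cartier divisor $mL$ is globally generated, by the Angehrn--Siu theorem in the form of \cite[Theorem 5.8]{Ko}.

The data of Proposition \ref{prop:datum} satisfy $c\le3/\sqrt V-1\le r$ and $c'\le2r$, so Proposition \ref{prop:main} applies. It remains to note that $\theta/\delta^2\le3$ and that $N/\vol(X)=m(m+1)+2/V\le(m+1)^2$.\qed

\subsection{Proof of Theorem \ref{thm:main}}
Put $d=9/V$. By Theorem \ref{thm:toric} it suffices to show that
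\begin{equation}\label{eq:goal}
2\hat h(\cX,\phi)<\kappa d
\end{equation}
whenever $X_{\overline\Q}$ is not toric. By Liu's theorem \cite{Liu}, the local group of each quotient singularity of $X$ has order at most $d$. If $V>3$, then $X$ has only $A_1$ singularities and $V$ is an integer. If $V\ge5$, then $X$ is smooth, and if $V\ge6$ it is toric. Three cases remain. We use $2\log(2\pi^2)=5.96521\ldots$

\subsubsection{The case $V\le3$}
Theorem \ref{thm:index} gives $2\hat h\le7.07+2\log(3r+1)$. The index of a quotient singularity divides the order of its group, and it is one when that order is two.
\begin{itemize}
\item If $3\le d<4$, take $r=3$. Then $2\hat h<11.7<3\kappa$.
\item If $4\le d<5$, take $r=12$. Then $2\hat h<14.3<4\kappa$.
\item If $d\ge5$, take $r=\operatorname{lcm}(1,\dots,\lfloor d\rfloor)$, which is less than $3^{\lfloor d\rfloor}$ by \cite{Ha}. Then $2\hat h\le7.07+2(d+1)\log3<\kappa d$.
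\end{itemize}
In each case $r+1\ge\sqrt d$, as required.

\subsubsection{The case $V=4$}
Here $L$ is a very ample Cartier divisor. Take $m=2$, so that $N=13$. The data of Proposition \ref{prop:datum} satisfy
\[
c+c'\le\delta-1+2(1-\delta^2/3)\le4/3 .
\]
Hence Proposition \ref{prop:main} gives
\[
2\hat h\le2\log(2\pi^2)+\log\frac{39}2<8.94<\frac{9\kappa}4 .
\]

\subsubsection{The case $V=5$}
Take $m=1$, so that $N=6$. We give explicit data, reading off the Okounkov bodies from Zariski decompositions as in \cite[Theorem 6.4]{LM}.

Suppose first that $P$ lies on a line $Z$, and use the flag $(Z,P)$. Then $p=(-1,-1)$. The divisor $L-tZ$ is nef for $t\le1$. For $1\le t\le2$ its negative part is $t-1$ times the sum of the three lines meeting $Z$. So $\Delta-p$ is one of the following polygons, the second one if $P$ lies on two lines.
\[
\begin{array}{ll}
\text{vertices}&\text{barycenter}\\
(0,0),\,(0,1),\,(1,2),\,(2,0)&(13/15,\ 11/15)\\
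(0,0),\,(0,1),\,(1,2),\,(2,1),\,(1,0)\quad&(13/15,\ 13/15)
\end{array}
\]
This is a datum of type (III) with $\delta=15/13$ and $b\in\{2/13,0\}$. It has $c+c'\le6/13$ and $\theta/\delta^2<1$.

Suppose next that $P$ lies on no line, and let $E$ be the exceptional curve of the blow-up of $P$. Then $p=(-2,-1)$. The divisor $L-tE$ is nef for $t\le2$. For $2\le t\le5/2$ its negative part is $t-2$ times the sum of the strict transforms of the five conics through $P$, which are disjoint. So $\Delta-p$ is one of the following polygons, the second one if $x$ lies on one of these five curves.
\[
\begin{array}{ll}
\text{vertices}&\text{barycenter}\\
(0,0),\,(2,2),\,(5/2,0)&(3/2,\ 2/3)\\
(0,0),\,(2,2),\,(5/2,1/2),\,(2,0)\quad&(3/2,\ 7/10)
\end{array}
\]
This is a datum of type (II) with $\delta=4/3$ and $b\in\{1/9,1/15\}$. It has $c=1/3$ and $\theta/\delta^2=27/16$.

Proposition \ref{prop:main} now gives
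\[
2\hat h\le2\log(2\pi^2)+\log\frac{81}{20}=7.3639\ldots<7.3733\ldots=\frac{9\kappa}5 .
\]
This proves \eqref{eq:goal} in all cases.\qed

\section{Outlook on higher dimensions}\label{sec:outlook}

Propositions \ref{prop:arch} and \ref{prop:na} hold for all $n$. The dimension is used in two places. First, on a surface the exceptional divisor $E$ is a projective line, so the second Bergman estimate costs only $\log h^0(\cO(2))=\log3$. For $n\ge3$ one meets a chain of varieties of Fano type, and on each of them one would need a linear system of small, explicitly bounded dimension. Secondly, the total error must fit into the gap between the degree of $X$ and that of $\PP^n$. Already for the quintic del Pezzo surface there is little room. The general conjecture therefore seems to require a sharper substitute for \eqref{eq:bal} when $\delta$ is close to one.

\end{document}
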